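\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{The threshold and the time of wave breaking\\ in the Ostrovsky--Hunter equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of the Ostrovsky--Hunter equation $(u_t+uu_x)_x=\gamma u$, $\gamma>0$, with initial data
$u_0\in H^s$, $s\geq 2$, is shown to be global if and only if $3u_0''\leq\gamma$ almost everywhere.
All other solutions break in a finite time. This holds in a periodic domain and on an infinite line,
and proves the wave-breaking conjecture of Grimshaw, Helfrich, and Johnson. The breaking time is
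bounded explicitly in terms of the data on any interval where the condition fails. When the amplitude
of a generic profile exceeds its critical value by a small $\eps$, the breaking time is bounded above
and below by constant multiples of $\eps^{-5/6}$.
\end{abstract}

\section{Introduction}

The Cauchy problem
\begin{equation}
\label{OH}
\left\{\begin{array}{l}(u_t+uu_x)_x=\gamma u,\quad t>0,\\ u(0,x)=u_0(x),\end{array}\right.
\end{equation}
with $\gamma>0$ arises from Ostrovsky's model of long waves in a rotating fluid \cite{Ostrov} when the
third-order dispersion is dropped. The equation is called the Ostrovsky--Hunter equation or the reduced
Ostrovsky equation. We take $x\in\Omega$, where $\Omega$ is the circle $\T$ of unit length or the line
$\R$. A solution is said to break at a time $T<\infty$ if
\begin{equation}
\label{breaking}
\liminf_{t\uparrow T}\,\inf_x u_x(t,x)=-\infty\quad\mbox{and}\quad\sup_{0\leq t<T}\|u(t,\cdot)\|_{L^\infty}<\infty.
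\end{equation}

The first sufficient condition for (\ref{breaking}) is due to Hunter \cite{Hu}. Liu, Pelinovsky \&
Sakovich \cite{LPS} found several better ones. They proved that a solution on $\T$ breaks if
$\int_\T(u_0')^3dx<-(\frac{3\gamma}{2}\|u_0\|_{L^2})^{3/2}$, or if
\begin{equation}
\label{LPS-condition}
\int_\T(u_0')^3dx<0\quad\mbox{and}\quad\|u_0\|_{L^2}>\frac{3\gamma}{4},
\end{equation}
and that a sufficiently negative slope at one point causes breaking on either domain. Their
simulations indicated that none of these conditions is necessary.

On the basis of asymptotic analysis and numerical experiments, Grimshaw, Helfrich \& Johnson
\cite{GHJ} conjectured that the outcome is decided by the curvature of the data. The solution should be
global if $\gamma-3u_0''$ is positive, and it should break if this function changes sign. The first half
of the conjecture was proved on the line in \cite{GP}, using a transformation to the Tzitz\'eica
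equation that goes back to \cite{KLM}.

\begin{theorem}[Grimshaw \& Pelinovsky, 2014]
\label{theorem-GP}
Let $\gamma=1$ and $u_0\in H^3(\R)$. If $1-3u_0''(x)>0$ for every $x\in\R$, then (\ref{OH}) has a unique
global solution in $C(\R_+;H^3(\R))$.
\end{theorem}

For the second half, \cite{GP} contains a conditional result. It assumes that $1-3u_0''$ is negative on
a single interval, that $u_0'$ changes sign there, and that $u_x$ keeps prescribed signs on two
characteristics for as long as the solution exists. The last assumption concerns the unknown solution.
We know of no earlier proof that removes these restrictions.

We shall prove that the maximal existence time $T$ for data in $H^s$, $s\geq2$, satisfies
\begin{equation}
\label{dichotomy}
T=\infty\quad\Longleftrightarrow\quad 3u_0''\leq\gamma\quad\mbox{almost everywhere}
\end{equation}
on both domains (Theorem \ref{theorem-criterion}). This covers the borderline case, in which
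$\gamma-3u_0''$ vanishes without changing sign, and the range $2\leq s\leq\frac52$, in which $u_0''$ need
not be continuous. The breaking half is local and quantitative. If $3u_0''-\gamma\geq\beta>0$ on an
interval of length $\ell$, then
\begin{equation}
\label{simple-bound}
T\leq\frac{9}{\gamma^{2/3}\beta^{1/3}\,\ell},
\end{equation}
whatever the data are outside that interval. A version of this bound holds for all $C^1$ solutions
(Theorem \ref{theorem-local}). We also prove that (\ref{simple-bound}) gives the true order of the
breaking time near the threshold. If $u_0=(1+\eps)\varphi$, where $\varphi$ is smooth and $3\varphi''$
has the maximum $\gamma$, attained only at nondegenerate critical points, then
\begin{equation}
\label{five-sixths}
c\,\eps^{-5/6}\leq T\leq C\eps^{-5/6}\quad\mbox{as}\quad\eps\downarrow0.
\end{equation}
Degenerate maxima of any finite order are treated as well (Theorem \ref{theorem-lifespan}).

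Criteria of the type (\ref{dichotomy}) are known for related integrable equations. The model is McKean's
theorem \cite{McKean} for the Camassa--Holm equation. Very recently, Liu, Luo \& Yin \cite{LLY} obtained
such a criterion for the Camassa--Holm equation with linear dispersion, and Luo, Ye \& Yin \cite{LYY}
obtained one for the Degasperis--Procesi equation on the line. Both are stated for $s>\frac52$. Although
(\ref{OH}) is a short-wave limit of the Degasperis--Procesi equation \cite{HW}, these theorems do not
apply to it.

Several ingredients of our proofs have appeared before. The Riccati inequality (\ref{Riccati}) was
derived in \cite[Section 3]{GP} for the time integral of the Jacobian of the flow. What was missing there
is a lower bound on this integral. We apply the inequality to an auxiliary function, for which a lower
bound follows from the monotonicity in Lemma \ref{lemma-monotone}. That monotonicity is a counterpart of
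inequality (1.36) in \cite{LLY} for the Camassa--Holm equation. Obtaining global existence from a
transported sign condition is a standard argument for the latter equation \cite{Constantin}. The lower
bound in (\ref{five-sixths}) uses the Lax pair of Hone \& Wang \cite{HW}. We exploit the fact that its
time evolution along characteristics preserves positivity, which allows us to work with approximate
eigenfunctions and to avoid inverse scattering.

The paper has four further sections. Section 2 proves the local upper bound on the existence time.
The criterion (\ref{dichotomy}) is obtained in Section 3. Section 4 determines the order of the breaking
time near the threshold, and Section 5 applies the results to the examples of \cite{LPS} and \cite{GP}.

\section{Wave breaking along characteristics}

If $v$ solves (\ref{OH}) with $\gamma=1$, then $u(t,x)=\gamma v(\gamma t,x)$ solves it with parameter
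$\gamma$. We state the theorems for all $\gamma>0$, but {\em we set $\gamma=1$ in all lemmas and proofs}.
Functions on $\T$ are identified with $1$-periodic functions on $\R$.

We call $u\in C^1([0,T)\times\R)$ a {\em classical solution} if it is bounded on $[0,t]\times\R$ for each
$t<T$ and if $g=u_t+uu_x$ is differentiable in $x$ with $g_x=\gamma u$. No decay or periodicity is
assumed in this section. Define the characteristics and the Jacobian by
$$
\dot X=u(t,X),\quad X(0,\xi)=\xi,\qquad U(t,\xi)=u(t,X(t,\xi)),\qquad J=X_\xi,
$$
where the dot is the time derivative at fixed $\xi$.

\begin{lemma}
\label{lemma-flow}
For a classical solution, $X(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$, $U$ is of class
$C^1$, and $J>0$. Moreover, $u_x(t,X)=\dot J/J$ and
\begin{equation}
\label{Jacobian}
U_\xi=\dot J,\qquad\ddot J=UJ,\qquad J(0,\xi)=1,\quad\dot J(0,\xi)=u_0'(\xi).
\end{equation}
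\end{lemma}

\begin{proof}
Since $u$ is $C^1$ and bounded on compact time intervals, $X$ exists on $[0,T)\times\R$ and is $C^1$,
$X-\xi$ is bounded for each $t$, and $J=\exp\int_0^tu_x(t',X)\,dt'$. Hence
$U_\xi=u_x(t,X)J=\dot J$. Differentiating $U=u_0+\int_0^tg(t',X)\,dt'$ in $\xi$ gives
$\dot J=u_0'+\int_0^tUJ\,dt'$, which proves (\ref{Jacobian}).
\end{proof}

We compare $J$ with two other solutions of the linear equation $\ddot Y=UY$. For $p\in\R$, let $K$ and
$Z=Z_p$ be the solutions with
$$
K(0,\xi)=0,\quad\dot K(0,\xi)=1,\qquad Z(0,\xi)=1,\quad\dot Z(0,\xi)=p+\frac{\xi}{3}.
$$
Thus $Z$ has the initial values that the Jacobian would have for a parabola of the critical curvature
$\frac13$. Since $U$ is $C^1$, the functions $K,\dot K,Z,\dot Z$ are $C^1$, even though $J$ may be only
continuous in $\xi$. Put
$$
\Phi(\xi)=u_0'(\xi)-\frac\xi3,\qquad\tau(t,\xi)=\int_0^t\frac{dt'}{J^2(t',\xi)}.
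$$
Uniqueness for the linear equation gives
\begin{equation}
\label{JZK}
J=Z+(\Phi-p)K,\qquad K=J\tau.
\end{equation}
In particular, $K>0$ for $t>0$.

\begin{lemma}
\label{lemma-identities}
For $t\in[0,T)$ and $\xi\in\R$, we have
\begin{align}
\label{id-Z}
Z\dot Z_\xi-\dot ZZ_\xi&=\frac13JZ^2+\frac23(\Phi-p)\int_0^tZ\,dt',\\
\label{id-K}
K\dot K_\xi-\dot KK_\xi&=\frac13JK^2-\frac23\int_0^tK\,dt'.
\end{align}
At every point $\xi$ where $u_0''$ exists, we also have
\begin{equation}
\label{id-J}
\partial_\xi\Big(\frac{\dot J}{J}\Big)=\frac J3-\frac{m_0}{J^2},\qquad\mbox{where}\quad m_0=\frac13-u_0''.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be one of $Z$, $K$, $J$. In the last case, (\ref{JZK}) shows that $J$ and $\dot J$ are
differentiable in $\xi$ wherever $u_0''$ exists. The Wronskian $W=\dot JY-J\dot Y$ is independent of $t$
and equals $\Phi-p$, $-1$, and $0$, respectively. From $\ddot Y_\xi=UY_\xi+\dot JY$ we get
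$$
\partial_t(Y\dot Y_\xi-\dot YY_\xi)=\dot JY^2,\qquad\mbox{while}\qquad\partial_t(JY^2)=3\dot JY^2-2WY.
$$
Therefore
$$
Y\dot Y_\xi-\dot YY_\xi-\frac13JY^2-\frac23W\int_0^tY\,dt'
$$
is constant in time. At $t=0$ it equals $0$, $0$, and $-m_0$ in the three cases.
\end{proof}

Identity (\ref{id-J}) is the known transport law for $1-3u_{xx}$; see \cite{GHJ,GP}. The other two
identities do not involve $u_0''$, and they lead to the following property.

\begin{lemma}
\label{lemma-monotone}
For every $t\in(0,T)$ and $p\in\R$, the ratio $Z_p/K$ is nondecreasing in $\xi$.
\end{lemma}

\begin{proof}
Since $Z_p-Z_{p'}=(p-p')K$, the derivative $\partial_\xi(Z_p/K)$ does not depend on $p$. To evaluate it at
a point $\xi_0$, we choose $p=\Phi(\xi_0)$. Then $Z=J>0$ at $\xi=\xi_0$ for all times, and
(\ref{id-Z}) and (\ref{id-K}) give
$$
\partial_t\Big(\frac{Z_\xi}{Z}\Big)=\frac J3\geq\partial_t\Big(\frac{K_\xi}{K}\Big)\qquad\mbox{at }\xi=\xi_0,\quad t>0.
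$$
Both ratios tend to zero as $t\downarrow0$, because $Z_\xi$, $K_\xi$, and $\dot K_\xi$ vanish at $t=0$ and
$K/t\to1$. Hence $Z_\xi/Z\geq K_\xi/K$, and $\partial_\xi(Z/K)=(Z/K)(Z_\xi/Z-K_\xi/K)\geq0$ at $\xi_0$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{theorem-local}
Let $u$ be a classical solution of (\ref{OH}) on $[0,T)$. Assume that there are points $x_1<x_2<x_3$ and a
number $\delta>0$ such that
\begin{equation}
\label{slope-condition}
u_0'(x)-u_0'(x_1)\geq\frac\gamma3(x-x_1)+\delta\quad\mbox{for all}\quad x\in[x_2,x_3].
\end{equation}
Then $T$ is finite and
\begin{equation}
\label{upper-bound}
T^3\leq\frac{36}{\gamma^2\,\delta\,(x_3-x_2)^2}.
\end{equation}
In particular, (\ref{simple-bound}) holds if $u_0\in H^2_{\rm loc}$ and $3u_0''-\gamma\geq\beta>0$ almost
everywhere on an interval of length $\ell$.
\end{theorem}

\begin{proof}
Choose $p=\Phi(x_1)+\delta$. At $\xi=x_1$, relation (\ref{JZK}) gives $Z/K=J/K+\delta>\delta$. By Lemma
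\ref{lemma-monotone}, $Z/K>\delta$ for all $\xi\geq x_1$ and $t\in(0,T)$. In this region $Z$ is positive,
and the Wronskian relation $\dot KZ-K\dot Z=1$ yields
$$
\int_0^t\frac{dt'}{Z^2}=\frac KZ<\frac1\delta.
$$
Set $\omega(t,\xi)=\int_0^tZ\,dt'$. By H\"older's inequality,
\begin{equation}
\label{omega-below}
t^3\leq\Big(\int_0^tZ\,dt'\Big)^2\int_0^t\frac{dt'}{Z^2}\leq\frac{\omega^2(t,\xi)}{\delta},\qquad\xi\geq x_1.
\end{equation}

On $[x_2,x_3]$ we have $\Phi\geq p$ by (\ref{slope-condition}), and so $J\geq Z$ by (\ref{JZK}). Identity
(\ref{id-Z}) then implies $\partial_t(Z_\xi/Z)\geq\frac13Z$. One integration in time gives
$Z_\xi\geq\frac13\omega Z=\frac13\omega\dot\omega$, and a second one gives
\begin{equation}
\label{Riccati}
\omega_\xi\geq\frac16\omega^2,\qquad\xi\in[x_2,x_3].
\end{equation}
For $t\in(0,T)$ the function $\omega(t,\cdot)$ is finite and positive on $[x_2,x_3]$. Therefore
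$$
\frac1{\omega(t,x_2)}\geq\frac1{\omega(t,x_3)}+\frac{x_3-x_2}{6}>\frac{x_3-x_2}{6}.
$$
Together with (\ref{omega-below}), this proves (\ref{upper-bound}).

For the last statement, let the interval be $[x_1,x_3]$ and take $x_2=x_1+\ell/3$. Then
(\ref{slope-condition}) holds with $\delta=\beta\ell/9$, and $x_3-x_2=2\ell/3$. The right-hand side of
(\ref{upper-bound}) becomes $729/(\gamma^2\beta\ell^3)$.
\end{proof}

\begin{remark}
\label{remark-C1}
Since $u_0'$ is continuous, (\ref{slope-condition}) holds for some $x_1,x_2,x_3,\delta$ unless
$u_0'(x)-\gamma x/3$ is nonincreasing. Thus every global classical solution, whatever its behavior at
infinity, satisfies $3u_0''\leq\gamma$ in the sense of distributions.
\end{remark}

\section{Wave breaking in a periodic domain and on an infinite line}

For $s\geq2$, let $\mathcal H^s$ be the subspace of $H^s(\T)$ of functions with zero mean if $\Omega=\T$,
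and let $\mathcal H^s=H^s(\R)\cap\dot H^{-1}(\R)$ if $\Omega=\R$. These are the spaces used in \cite{LPS}.
We take the local theory from Lemmas 1, 2, and 5 of that paper and the paragraph after its Lemma 5,
numbered as in the April 2009 preprint.

\begin{lemma}[\cite{LPS}]
\label{lemma-local}
For $u_0\in\mathcal H^s$, $s\geq2$, problem (\ref{OH}) has a unique maximal solution
$u\in C([0,T);\mathcal H^s)\cap C^1([0,T);H^{s-1}(\Omega))$ with $T\in(0,\infty]$. The norm
$\|u(t,\cdot)\|_{L^2}$ is conserved. If $T<\infty$, then $u_x$ is not bounded from below on
$[0,T)\times\Omega$.
\end{lemma}

By Sobolev's embedding, this solution is classical, and $u_x$ is bounded on compact time intervals.
The bounds on $u$ in \cite{LPS} grow with time. The following one does not.

\begin{lemma}
\label{lemma-amplitude}
The solution of Lemma \ref{lemma-local} is bounded on $[0,T)\times\Omega$.
\end{lemma}

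\begin{proof}
Fix $t<T$. Let $M$ be the supremum of $|u|$ on $[0,t]\times\Omega$, and let
$S=\max\{\|u_0'\|_{L^\infty},\sqrt M\}$. By Lemma \ref{lemma-flow}, $V=u_x(t,X)$ satisfies $\dot V=U-V^2$,
which is negative whenever $V>S$. Hence $u_x\leq S$ on $[0,t]\times\Omega$.

Suppose that $|u(t',x_0)|=h>0$ for some $t'\leq t$. Then $|u(t',x)|\geq h-S|x-x_0|$ on an interval of
length $h/S$ adjacent to $x_0$. This interval lies to the left of $x_0$ if $u(t',x_0)>0$ and to the right
otherwise. On $\T$ its length is at most $1$, because $u(t',\cdot)$ has a zero. Conservation of the $L^2$
norm gives $h^3\leq3S\|u_0\|_{L^2}^2$. Therefore
$$
M^3\leq3\|u_0\|_{L^2}^2\max\{\|u_0'\|_{L^\infty},\sqrt M\},
$$
which bounds $M$ independently of $t$.
\end{proof}

\begin{theorem}
\label{theorem-criterion}
Let $\Omega=\T$ or $\Omega=\R$, let $u_0\in\mathcal H^s$ with $s\geq2$, and let $u$ be the maximal solution
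of (\ref{OH}).
\begin{itemize}
\item[(i)] If $3u_0''\leq\gamma$ almost everywhere, then $T=\infty$. Moreover, $3u_{xx}\leq\gamma$ for all
$t\geq0$, and
\begin{equation}
\label{slope-bounds}
|u_x|\leq\frac\gamma6\quad\mbox{if }\Omega=\T,\qquad
|u_x|^5\leq\frac{128}{9}\gamma^3\|u_0\|_{L^2}^2\quad\mbox{if }\Omega=\R.
\end{equation}
\item[(ii)] If $3u_0''>\gamma$ on a set of positive measure, then $T<\infty$ and the solution breaks in the
sense of (\ref{breaking}).
\end{itemize}
\end{theorem}

\begin{proof}
The function $\Phi$ is locally absolutely continuous, with $\Phi'=-m_0$. In case (ii) it is not
nonincreasing, so $T<\infty$ by Theorem \ref{theorem-local} and Remark \ref{remark-C1}. Lemmas
\ref{lemma-local} and \ref{lemma-amplitude} then give (\ref{breaking}).

In case (i), $J$ and $\dot J$ are locally absolutely continuous in $\xi$ by (\ref{JZK}). Identity
(\ref{id-J}) shows that
$$
\partial_\xi\Big(u_x(t,X)-\frac X3\Big)=-\frac{m_0}{J^2}\leq0\quad\mbox{almost everywhere}.
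$$
Consequently, for each $t<T$,
\begin{equation}
\label{semiconcave}
u_x(t,x')\leq u_x(t,x)+\frac{x'-x}{3}\qquad\mbox{whenever }x\leq x'.
\end{equation}
On $\T$, we integrate (\ref{semiconcave}) over $x'\in[x,x+1]$, and separately over $x\in[x'-1,x']$. Since
$u_x$ has zero mean, this gives $|u_x|\leq\frac16$.

On $\R$, suppose that $|u_x(t,x_0)|=\nu>0$. By (\ref{semiconcave}), $u_x$ keeps its sign and satisfies
$|u_x|\geq\nu/2$ on an interval $I$ of length $3\nu/2$ adjacent to $x_0$. Hence
$$
\|u_0\|_{L^2}^2\geq\frac1{2|I|}\int_I\int_I\big(u(t,x)-u(t,x')\big)^2dx\,dx'
\geq\frac{\nu^2}{4}\cdot\frac{|I|^3}{12}=\frac{9\nu^5}{128}.
$$
Thus (\ref{slope-bounds}) holds on $[0,T)$, and $T=\infty$ by Lemma \ref{lemma-local}.
\end{proof}

As a consequence, the sign condition in (\ref{LPS-condition}) can be dropped, and the constant
$\frac34$ can be replaced by the optimal one, which is about sixty times smaller.

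\begin{corollary}
\label{corollary-L2}
Let $\Omega=\T$ and $u_0\in\mathcal H^s$, $s\geq2$. If $\|u_0\|_{L^2}\geq\gamma/(36\sqrt5)$, then the
solution breaks in a finite time. This is false for any smaller constant.
\end{corollary}

\begin{proof}
If the solution is global, then $m_0$ is a nonnegative function with integral $\frac13$. Its Fourier
coefficients satisfy $|\hat m_0(j)|<\frac13$ for $j\neq0$, and therefore
$$
\|u_0\|_{L^2}^2=\sum_{j\neq0}\frac{|\hat m_0(j)|^2}{(2\pi j)^4}<\frac19\cdot\frac1{720}=\frac1{(36\sqrt5)^2}.
$$
Conversely, every smooth $m_0\geq0$ with integral $\frac13$ defines smooth mean-zero data with a global
solution. The sum tends to $\frac19\cdot\frac1{720}$ when $3m_0$ approaches the Dirac mass.
\end{proof}

\begin{remark}
Theorem \ref{theorem-criterion} also answers the question about small data raised in \cite{LPS}. All
sufficiently small data in $\mathcal H^s$ have global solutions if $s>\frac52$. For $2\leq s\leq\frac52$
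there are arbitrarily small data that break, since the $H^s$ norm does not control $\sup u_0''$.
\end{remark}

\section{Blow-up time near the threshold}

To show that Theorem \ref{theorem-local} has the correct order, we need a lower bound on $T$ for data that
slightly violate the condition in (\ref{dichotomy}). In this section $u_0\in\mathcal H^3$. Then $m_0$ is
continuous, $w=\log J$ is $C^1$, and (\ref{id-J}) reads
\begin{equation}
\label{w-equation}
\dot w_\xi=\frac J3-\frac{m_0}{J^2},\qquad w(0,\xi)=0.
\end{equation}
We write $m_0=m_0^+-m_0^-$ for the decomposition into positive and negative parts. We start with a
continuation criterion.

\begin{lemma}
\label{lemma-continuation}
If $T<\infty$, then $\tau$ is unbounded on $[0,T)\times\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-amplitude}, $U$ is bounded. Since $T<\infty$ and $u_0'$ is bounded, the linear equation
$\ddot Y=UY$ shows that $\dot J$ and $\dot K$ are bounded. Differentiating $K=J\tau$ gives
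$1/J=\dot K-\tau\dot J$. If $\tau$ were bounded, then $u_x(t,X)=\dot J/J$ would be bounded, contrary to
Lemma \ref{lemma-local}.
\end{proof}

For $k>0$, consider the linear system
\begin{equation}
\label{Lax-time}
\dot\Psi_1=\frac{1}{kJ^2}\Psi_3,\qquad\dot\Psi_2=\frac{J}{3k}\Psi_1,\qquad\dot\Psi_3=\frac{J}{3k}\Psi_2,
\end{equation}
and define
\begin{equation}
\label{residuals}
\begin{array}{l}
R_1=\partial_\xi\Psi_1+w_\xi\Psi_1-k\Psi_2,\\[2pt]
R_2=\partial_\xi\Psi_2-k\Psi_3,\\[2pt]
R_3=\partial_\xi\Psi_3-w_\xi\Psi_3-km_0\Psi_1.
\end{array}
\end{equation}
Equations (\ref{Lax-time}) and $R_1=R_2=R_3=0$ are the Lax pair of \cite{HW},
$$
\psi_{xxx}=k^3\Big(\frac13-u_{xx}\Big)\psi,\qquad\psi_t+u\psi_x-u_x\psi=k^{-3}\psi_{xx},
$$
written for $\Psi=(\psi/J,\psi_x/k,J\psi_{xx}/k^2)$ in characteristic coordinates. We do not require the
residuals $R_i$ to vanish. The next lemma shows that their relative size cannot grow.

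\begin{lemma}
\label{lemma-Lax}
Let $\Psi$ solve (\ref{Lax-time}) with initial values that are positive and $C^1$ in $\xi$. Then each
$\Psi_i$ is increasing in $t$. If $|R_i|\leq f(\xi)\Psi_i$ for $i=1,2,3$ at $t=0$, then the same
inequalities hold for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
The coefficients of (\ref{Lax-time}) are positive, so solutions with nonnegative initial values remain
nonnegative. This proves the first claim. Using $J_\xi=w_\xi J$ and (\ref{w-equation}), we compute
\begin{align*}
\dot R_1&=\frac{\partial_\xi\Psi_3-2w_\xi\Psi_3}{kJ^2}+\Big(\frac J3-\frac{m_0}{J^2}\Big)\Psi_1
+\frac{w_\xi\Psi_3}{kJ^2}-\frac J3\Psi_1=\frac{R_3}{kJ^2},\\
\dot R_2&=\frac J{3k}(\partial_\xi\Psi_1+w_\xi\Psi_1)-\frac J3\Psi_2=\frac{J}{3k}R_1,\\
\dot R_3&=\frac J{3k}(\partial_\xi\Psi_2+w_\xi\Psi_2)-\Big(\frac J3-\frac{m_0}{J^2}\Big)\Psi_3
-\frac{J}{3k}w_\xi\Psi_2-\frac{m_0}{J^2}\Psi_3=\frac J{3k}R_2.
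\end{align*}
Thus $R$ solves (\ref{Lax-time}). The vectors $f\Psi\pm R$ are then solutions with nonnegative initial
values, and they remain nonnegative.
\end{proof}

We apply Lemma \ref{lemma-Lax} to initial values of WKB type. The function $q$ below is a regularized
cube root of $m_0$.

\begin{lemma}
\label{lemma-lower}
Let $k>0$ and let $q\in C^2(\Omega)$ be positive, with $q^3\to\frac13$ at $\pm\infty$ if $\Omega=\R$. Set
$$
\theta=\frac{q'}{kq^2},\qquad\eta=|\theta'|+kq\theta^2+k\,\frac{q^3-m_0}{q^2},\qquad
A=\int_\Omega\eta\,d\xi,\qquad B=k\int_\Omega\frac{m_0^-}{q^2}\,d\xi.
$$
Assume that $q^3\geq m_0$, $|\theta|\leq\frac12$, $A<\infty$, and $B\leq\frac1{12}e^{-9A}$. Then
$$
T>\frac k6\quad\mbox{if }\Omega=\R,\qquad T>\frac{k\Lambda}{4}-\frac12\quad\mbox{if }\Omega=\T,
\qquad\mbox{where}\quad\Lambda=\int_\T\frac{m_0^+}{q^2}\,d\xi.
$$
\end{lemma}

\begin{proof}
Let $E(\xi)=\exp(k\int_0^\xi q\,d\xi')$, and solve (\ref{Lax-time}) with
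$$
\Psi_1(0,\xi)=\frac{(1+\theta)E}{q},\qquad\Psi_2(0,\xi)=E,\qquad\Psi_3(0,\xi)=qE.
$$
Since $q'/q=kq\theta$ and $w(0,\cdot)=0$, at $t=0$ we have
$$
\frac{R_1}{\Psi_1}=\frac{\theta'-kq\theta^2}{1+\theta},\qquad R_2=0,\qquad
\frac{R_3}{\Psi_3}=k(1+\theta)\frac{q^3-m_0}{q^2}.
$$
By Lemma \ref{lemma-Lax}, $|R_i|\leq2\eta\Psi_i$ on $[0,T)\times\R$.

The normalized functions $P_1=q\Psi_1/E$, $P_2=\Psi_2/E$, and $P_3=\Psi_3/(qE)$ satisfy
\begin{equation}
\label{P-system}
\dot P_1=\frac{q^2}{kJ^2}P_3,\qquad\dot P_2=\frac{J}{3kq}P_1,\qquad\dot P_3=\frac J{3kq}P_2,
\end{equation}
with initial values $(1+\theta,1,1)$. They are periodic in $\xi$ if $\Omega=\T$. We shall bound from below
the function
$$
y(t,\xi)=\prod_{i=1}^3\frac{\Psi_i(0,\xi)}{\Psi_i(t,\xi)}=\frac{1+\theta}{P_1P_2P_3}\in(0,1].
$$
Each $P_i$ increases in time, so that
\begin{equation}
\label{P-bounds}
\frac12\leq P_1\leq\frac3{2y},\qquad1\leq P_2\leq\frac1y,\qquad1\leq P_3\leq\frac1y.
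\end{equation}
The first equation in (\ref{P-system}) gives $\dot P_1\geq q^2/(kJ^2)$, and hence
\begin{equation}
\label{tau-bound}
\tau\leq\frac{kP_1}{q^2}\leq\frac{3k}{2q^2y}.
\end{equation}

{\em Step 1: variation of $y$ in space.} In the sum $\sum_i\partial_\xi\Psi_i/\Psi_i$ computed from
(\ref{residuals}), the terms with $w_\xi$ cancel. Since $\Psi_1\Psi_2\Psi_3=(1+\theta)E^3$ at $t=0$, we
obtain
$$
-\frac{y_\xi}{y}=k\Big(\frac{\Psi_2}{\Psi_1}+\frac{\Psi_3}{\Psi_2}+m_0\frac{\Psi_1}{\Psi_3}-3q\Big)
+\sum_{i=1}^3\frac{R_i}{\Psi_i}-\frac{\theta'}{1+\theta}.
$$
The inequality between the arithmetic and geometric means and the assumption $q^3\geq m_0$ give
$$
\frac{\Psi_2}{\Psi_1}+\frac{\Psi_3}{\Psi_2}+m_0^+\frac{\Psi_1}{\Psi_3}-3q
\geq-3\big(q-(m_0^+)^{1/3}\big)\geq-3\,\frac{q^3-m_0}{q^2}.
$$
Also $\Psi_1/\Psi_3=P_1/(q^2P_3)\leq3/(2q^2y)$ by (\ref{P-bounds}). The residuals contribute at most
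$6\eta$ in absolute value, and $2|\theta'|+3k(q^3-m_0)q^{-2}\leq3\eta$. Therefore
$$
y_\xi\leq9\eta\,y+\frac{3k\,m_0^-}{2q^2}.
$$
Gronwall's inequality yields $y(t,\xi_2)\leq e^{9A}\big(y(t,\xi_1)+\frac32B\big)$ for $\xi_1\leq\xi_2$,
where $\xi_2\leq\xi_1+1$ in the periodic case. By the assumption on $B$, for such $\xi_1$ and $\xi_2$,
\begin{equation}
\label{propagation}
y(t,\xi_2)\geq\frac12\quad\Longrightarrow\quad y(t,\xi_1)\geq\frac38e^{-9A}.
\end{equation}

{\em Step 2: variation of $y$ in time.} By (\ref{P-bounds}), each ratio $P_3/P_1$, $P_1/P_2$, $P_2/P_3$ is
at most $2/y$. Inserting (\ref{P-system}) into $-\dot y=y\sum_i\dot P_i/P_i$ and integrating, we find
\begin{equation}
\label{y-time}
y(t,\xi)\geq1-\frac2kF(t,\xi),\qquad F(t,\xi)=\int_0^t\Big(\frac{q^2}{J^2}+\frac{2J}{3q}\Big)dt'.
\end{equation}
It remains to find points at which $F\leq k/4$.

{\em Step 3: the line.} Suppose that $T\leq k/6$, and fix $t<T$. Since $u_x\in C([0,t];H^1(\R))$, we have
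$u_x\to0$ as $x\to+\infty$ uniformly on $[0,t]$. As $X-\xi$ is bounded, $J\to1$ as $\xi\to+\infty$
uniformly on $[0,t]$. Hence $F(t,\xi)\to3^{1/3}t<k/4$, and $y(t,\xi)\geq\frac12$ for all large $\xi$. By
(\ref{propagation}), $y\geq\frac38e^{-9A}$ on $[0,T)\times\R$. Since $\inf q>0$, estimate
(\ref{tau-bound}) shows that $\tau$ is bounded. This contradicts Lemma \ref{lemma-continuation}.

{\em Step 4: the circle.} We have $\int_\T J\,d\xi=1$, and integration of (\ref{w-equation}) over $\T$
gives $\int_\T m_0J^{-2}d\xi=\frac13$. Hence $\int_\T m_0\tau\,d\xi=t/3$, and also $\Lambda>0$. Suppose that
$T\leq k\Lambda/4-\frac12$. Let $t<T$ be any time at which $\min_\xi y\geq\frac14e^{-9A}$. Using
$m_0^+\leq q^3$ and (\ref{tau-bound}), we get
$$
\int_\T\frac{m_0^+}{q^2}F\,d\xi\leq\int_\T m_0^+\tau\,d\xi+\frac{2t}{3}=t+\int_\T m_0^-\tau\,d\xi
\leq t+6Be^{9A}\leq t+\frac12\leq\frac{k\Lambda}{4}.
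$$
Thus $F(t,\xi_2)\leq k/4$ at some point $\xi_2$. By (\ref{y-time}), (\ref{propagation}), and periodicity,
$\min_\xi y\geq\frac38e^{-9A}$ at this time. The continuous function $t\mapsto\min_\xi y$ starts from $1$
and so cannot reach $\frac14e^{-9A}$. Again $\tau$ is bounded by (\ref{tau-bound}), which contradicts Lemma
\ref{lemma-continuation}.
\end{proof}

Our last theorem gives the order of the breaking time for profiles that have just crossed the threshold.

\begin{theorem}
\label{theorem-lifespan}
Let $\varphi$ be a smooth function on $\T$, or a Schwartz function on $\R$, with zero integral and with
$\max3\varphi''=\gamma$. Assume that every zero of $\gamma-3\varphi''$ has finite order, and let $n$ be the
largest of these orders. Let $T_\eps$ be the maximal existence time for $u_0=(1+\eps)\varphi$. Then
$T_0=\infty$, and there are positive constants $c,C,\eps_0$, depending on $\varphi$ and $\gamma$, such that
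\begin{equation}
\label{two-sided}
c\,\eps^{-\frac13-\frac1n}\leq T_\eps\leq C\eps^{-\frac13-\frac1n},\qquad0<\eps\leq\eps_0.
\end{equation}
For nondegenerate maxima of $\varphi''$ we have $n=2$, and the exponent is $-\frac56$.
\end{theorem}

\begin{proof}
The data belong to every $\mathcal H^s$, and $T_0=\infty$ by Theorem \ref{theorem-criterion}. Put
$m_*=\frac13-\varphi''\geq0$, so that
$$
m_0=(1+\eps)m_*-\frac\eps3.
$$
The zeros of $m_*$ are isolated and lie in a compact set. There are therefore finitely many of them, say
$z_j$, with even orders $n_j\in[2,n]$. Choose $r>0$ so small that the intervals
$I_j=(z_j-2r,z_j+2r)$ are disjoint and $m_*$ is comparable to $d^{n_j}$ on $I_j$, where $d=|\xi-z_j|$. On
$I_j$ we also have $|m_*'|\leq Cd^{n_j-1}$ and $|m_*''|\leq Cd^{n_j-2}$. At distance $r$ or more from the
zeros, $m_*$ is bounded below by a positive constant.

Near a zero of order $n$ and for small $\eps$, we have $3u_0''-1=-3m_0\geq\eps/2$ on an interval of length
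$c\,\eps^{1/n}$. The upper bound in (\ref{two-sided}) follows from (\ref{simple-bound}).

For the lower bound, let $\kappa\geq1$ and $L\geq1$ be parameters to be chosen. In the estimates below,
$c$ and $C$ depend only on $\varphi$, provided that $L\eps$ is smaller than a constant depending only on
$\varphi$. Define
$$
\rho=(L\eps)^{\frac13+\frac1n}<1,\qquad k=\frac\kappa\rho,\qquad h_j=\rho^{\frac3{3+n_j}},\qquad
\sigma_j=h_j^{n_j}.
$$
Then $kh_j^{1+n_j/3}=\kappa$. Also $\sigma_j\geq L\eps$, because $n_j\leq n$. Fix cutoffs
$\chi_j\in C_c^\infty(I_j)$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ for $d\leq r$, and set
$$
\mu=m_0+\sum_j\sigma_j\chi_j,\qquad q=\mu^{1/3}.
$$
Since $\sigma_j\geq\eps$, on $I_j$ we have
\begin{equation}
\label{mu-bounds}
c(d+h_j)^{n_j}\leq\mu\leq C(d+h_j)^{n_j},\quad|\mu'|\leq C(d+h_j)^{n_j-1},\quad|\mu''|\leq C(d+h_j)^{n_j-2}.
\end{equation}
Outside these intervals, $\mu=m_0$ lies between two positive constants, and $\mu'$, $\mu''$ are bounded in
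$L^1\cap L^\infty$. In particular, $q$ is positive and smooth, $q^3\geq m_0$, and $q^3\to\frac13$ at infinity
if $\Omega=\R$.

We check the remaining assumptions of Lemma \ref{lemma-lower}. We have $\theta=\mu'/(3k\mu^{4/3})$, and so
(\ref{mu-bounds}) gives on $I_j$
$$
|\theta|\leq\frac{C}{k(d+h_j)^{1+n_j/3}}\leq\frac C\kappa,\qquad
\eta\leq\frac{C}{k(d+h_j)^{2+n_j/3}}+\frac{Ckh_j^{n_j}}{(d+h_j)^{2n_j/3}}.
$$
Since $2n_j/3>1$, it follows that
$$
\int_{I_j}\eta\,d\xi\leq\frac{C}{kh_j^{1+n_j/3}}+Ckh_j^{1+n_j/3}\leq C\kappa.
$$
Outside the intervals $I_j$, both $\sup|\theta|$ and $\int\eta\,d\xi$ are at most $C/k\leq C/\kappa$. Thus
$|\theta|\leq C/\kappa$ everywhere, and $A\leq C\kappa$.

Next, $m_0^-\leq\eps/3$, and $m_0^-$ is supported in the union of the sets
$\{\xi\in I_j:d\leq C\eps^{1/n_j}\}$. On the $j$-th set, $q^{-2}\leq C\sigma_j^{-2/3}$. Using
$k=\kappa\sigma_j^{-1/3-1/n_j}$, we obtain
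$$
B\leq C\sum_jk\,\eps^{1+1/n_j}\sigma_j^{-2/3}=C\kappa\sum_j\Big(\frac\eps{\sigma_j}\Big)^{1+1/n_j}\leq\frac{C\kappa}{L}.
$$
If $\Omega=\T$, then $\Lambda\geq c$, because $q\leq C$ and $\int_\T m_0^+d\xi\geq\frac13$.

Now fix $\kappa$ so large that $|\theta|\leq\frac12$. This fixes an upper bound for $A$, independent of $L$
and $\eps$. Then fix $L$ so large that $B\leq\frac1{12}e^{-9A}$. For all sufficiently small $\eps$, Lemma
\ref{lemma-lower} gives
$$
T_\eps\geq ck-\frac12=c\,\kappa\,(L\eps)^{-\frac13-\frac1n}-\frac12,
$$
and the lower bound in (\ref{two-sided}) follows.
\end{proof}

\begin{remark}
Theorem \ref{theorem-lifespan} applies to every nonzero real-analytic periodic profile with zero mean,
once it is normalized to the critical amplitude. It determines the exponent but not the constant. We do
not prove that $\eps^{1/3+1/n}T_\eps$ has a limit.
\end{remark}

\section{Examples of wave breaking}

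Let $\gamma=1$. The simulations in \cite{LPS} use the periodic data
$$
u_0(x)=a\cos(2\pi x)+b\sin(4\pi x),\qquad a,b\geq0.
$$
By Theorem \ref{theorem-criterion}, the solution is global exactly when
\begin{equation}
\label{two-modes}
\max_{z\in\R}\,(a\cos z+4b\sin2z)\leq\frac1{12\pi^2}\approx0.00844.
\end{equation}
Condition (\ref{two-modes}) holds for $(a,b)=(0.005,0)$, $(0.001,0.0005)$, and $(0,0.0005)$. These are the
three runs in \cite{LPS} in which no breaking was seen. It fails for $(0.05,0)$, $(0.01,0.005)$, and
$(0,0.005)$, the three runs in which breaking was seen although the criteria of that paper did not predict
it.

For $b=0$, write $12\pi^2a=1+\eps$ with $\eps>0$. The inequality $\cos z\geq1-z^2/2$ shows that
$3u_0''-1\geq\eps/2$ on an interval of length $\pi^{-1}\sqrt{\eps/(1+\eps)}$. Hence (\ref{simple-bound})
gives
$$
T\leq36\,(1+\eps)^{1/2}\,\eps^{-5/6}\qquad\mbox{for every }\eps>0.
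$$
By Theorem \ref{theorem-lifespan}, this bound is sharp up to a constant factor as $\eps\downarrow0$.

On the line, the example of \cite{GP} is $u_0(x)=xe^{-ax^2}$ with $a>0$. Here
$\max3u_0''=\sqrt{a/a_0}$, where
$$
a_0=\frac{e^{3-\sqrt6}}{108(3-\sqrt6)}\approx0.0292,
$$
and the maximum is nondegenerate. Theorem \ref{theorem-GP} gives a global solution for $a<a_0$. Theorem
\ref{theorem-criterion} shows that the solution is also global for $a=a_0$ and that it breaks for every
$a>a_0$. The symmetry $u(t,x)=\lambda^2v(\lambda t,x/\lambda)$ with $\lambda=\sqrt{a_0/a}$ turns the data
into $v_0(x)=\lambda^{-1}xe^{-a_0x^2}$. By Theorem \ref{theorem-lifespan}, the breaking time is therefore
comparable to $(a-a_0)^{-5/6}$ as $a\downarrow a_0$.

\end{document}
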